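\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\LMS}{\Xi\overline{\mathcal{M}}_{g,n}(\mu)}
\newcommand{\Olog}{\Omega^1_{\oH}(\log\partial\cH)}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}
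\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Chern roots of linear submanifolds]
{Chern roots of linear submanifolds\\ with application to their Euler
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Costantini, M\"oller and Schwab for
the Chern classes and the Euler characteristic of a linear submanifold of a
stratum of Abelian differentials. Sorting the boundary divisors by the
dimension of their top level exhibits explicit Chern roots of the logarithmic
cotangent bundle. A telescoping sum then replaces the recursion over boundary
strata.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

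A linear submanifold $\Omega\cH\to\Omega\cM_{g,n}(\mu)$ of a stratum of possibly
meromorphic differentials is the normalization of a closed algebraic substack
whose local branches are $\bC$-linear in period coordinates. Its
projectivization~$\cH$ is locally modeled on projective space, so its Chern
classes should differ from those of projective space only by boundary terms.
These terms were found for strata by Costantini, M\"oller and Zachhuber
\cite{CMZ}, and for all linear submanifolds by Costantini, M\"oller and Schwab
\cite{CMS}. For strata of $k$-differentials, a different formula for the Euler
characteristic has recently appeared in \cite{CGMSS}.

The goal of this paper is a simpler proof of Theorems~1.1--1.3 of \cite{CMS}.
Like that paper, we start from the multi-scale compactification $\bP\LMS$ of
\cite{BCGGM} and from the local equations for the closure of~$\cH$ due to
Benirschke, Dozier and Grushevsky \cite{BDG}. Both are needed already to
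state the results. We use no statement of \cite{CMS}, and we do not assume the
case of strata.

We fix some notation. Let $\cH$ have pure dimension~$d$ and put $N=d+1$. Let
$\oH\to\bP\LMS$ be its normalized closure and $\xi=c_1(\cO(-1))$. Consider
the points of~$\oH$ whose level graph has $L$ levels below zero and no
horizontal edge. The set $\LG_L^+(\cH)$ indexes the irreducible
components~$D_\Gamma^\circ$ of this locus, and
$\fraki_\Gamma\colon D_\Gamma\to\oH$ is the inclusion of the closure. (These
indices are the refined level graphs~$\Gamma^+$ of \cite{CMS}.) The
undegeneration $\delta_i(\Gamma)$ keeps only the $i$-th level passage, and
$\delta_i^\complement(\Gamma)$ keeps all the others. The integer~$\ell_\Gamma$
is the least common multiple of the prong numbers~$\kappa_e$ if $L=1$, and
$\ell_\Gamma=\prod_i\ell_{\delta_i(\Gamma)}$ in general. Finally,
$N_\Gamma^\top$ is the unprojectivized dimension of the top level
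of~$D_\Gamma$. All Chow rings are operational and have rational coefficients.

\begin{theorem}\label{thm:c1}
In $\CH^1(\oH)$ we have
\[
c_1(\Olog)\;=\;N\xi+\sum_{\Gamma\in\LG_1^+(\cH)}
(N-N_\Gamma^\top)\,\ell_\Gamma\,[D_\Gamma]\,.
\]
\end{theorem}

For the higher Chern classes we sort the divisors by the dimension of their
top level. For $1\le k\le d$ and $0\le j\le d$ let
\begin{equation}\label{eq:Delta}
\Delta_k\;=\sum_{\Gamma\in\LG_1^+(\cH),\ N_\Gamma^\top=k}\ell_\Gamma D_\Gamma\,,
\qquad A_j\;=\;\Delta_1+\dots+\Delta_j\,.
\end{equation}

\begin{theorem}\label{thm:ch}
Let $\cN_{\Gamma,i}$ be the normal bundle of $D_\Gamma$ in
$D_{\delta_i^\complement(\Gamma)}$, and read $N^\top_{\delta_0(\Gamma)}$ as~$0$.
Then
\begin{align*}
&\ch(\Olog)+1\;=\;\sum_{j=0}^{d}e^{\xi+A_j}\\
&\qquad=\;e^\xi\sum_{L=0}^{N-1}\ \sum_{\Gamma\in\LG_L^+(\cH)}
\ell_\Gamma\bigl(N-N^\top_{\delta_L(\Gamma)}\bigr)\,\fraki_{\Gamma*}
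\prod_{i=1}^L\td\Bigl(\cN_{\Gamma,i}^{\otimes-\ell_{\delta_i(\Gamma)}}\Bigr)^{-1}.
\end{align*}
This holds modulo homological equivalence for every~$\cH$. It holds in
$\CH^*(\oH)$ whenever the vanishing~\textup{(V)} below holds in the Chow ring,
for example if~$\cH$ is defined by linear equations over~$\bQ$.
\end{theorem}

The second line is the formula of \cite{CMS}. It has rank~$N$, so the
summand~$1$, which is not displayed there, is needed in degree zero. The first
line says that the total Chern class is $\prod_{j=0}^d(1+\xi+A_j)$.

\begin{theorem}\label{thm:chi}
Every projectivized linear submanifold has orbifold Euler characteristic
\[
\chi(\cH)\;=\;(-1)^d\sum_{L=0}^d\ \sum_{\Gamma\in\LG_L^+(\cH)}
\frac{K_\Gamma^\cH\cdot N_\Gamma^\top}{|\Aut_\cH(\Gamma)|}\,
\prod_{i=0}^{L}\int_{\cH_\Gamma^{[-i]}}\xi^{d_\Gamma^{[-i]}}\,.
\]
Here $\cH_\Gamma^{[-i]}$ is the compactified linear submanifold at level~$-i$
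of~$D_\Gamma$ and $d_\Gamma^{[-i]}$ is its dimension, $K_\Gamma^\cH$ counts the
prong-matchings that occur in~$D_\Gamma$, and $\Aut_\cH(\Gamma)$ is the group
of graph automorphisms that preserve~$\oH$ along~$D_\Gamma$, see
Section~\ref{sec:eval}.
\end{theorem}

\medskip
\paragraph{\textbf{Cohomology versus Chow ring}}
Both proofs of Theorem~\ref{thm:ch}, the one in \cite{CMS} and the one given
here, use the following property of flat bundles.
\begin{itemize}
\item[(V)] The Deligne extensions of the local systems of periods of~$\cH$ and
of the levels of its boundary strata have no Chern classes in positive degree.
\end{itemize}
In \cite[proof of Corollary~5.3]{CMS} this is invoked as a general fact. If it
is granted in the Chow ring, our proof gives Theorem~\ref{thm:ch} in the Chow
ring for all~$\cH$. Property~(V) is a theorem in cohomology. In the Chow ring it
is a theorem in degree one, and in all degrees for local systems defined
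over~$\bQ$ (Lemma~\ref{le:flat}). We do not prove the remaining cases in the
Chow ring and know no reference for them; compare \cite{EH} for the analogous
problem on Shimura varieties. No argument can bypass this point, since
Theorem~\ref{thm:ch} restricted to the interior is precisely the vanishing
for the bundle of periods on~$\cH$. Proposition~\ref{prop:exact} gives a
formula that holds in the Chow ring without any hypothesis.
Theorems~\ref{thm:c1} and~\ref{thm:chi} are unconditional.

\medskip
\paragraph{\textbf{Strategy of proof and earlier work}}
There are three steps. First, the differentials of periods, divided by the
scale of their level, \emph{generate} the logarithmic cotangent bundle of the
ambient stratum. Unlike a direct sum decomposition, a set of generators
restricts to~$\oH$ with no further analysis of the equations. Second, this
shows that the cotangent bundle arises from a flat bundle by elementary
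modifications along $\Delta_1,\dots,\Delta_d$. If they are performed in this
order, each cokernel is a flat bundle twisted by a line bundle, and the Chern
characters telescope. Third, the top Chern class is expanded using a single
relation, which holds for dimension reasons. This replaces the inductive
computation of \cite[Section~9]{CMZ}, together with the normal bundle formulas
and the comparison of divisors under clutching that \cite{CMS} develops in order
to repeat it.

The use of an Euler sequence and of the Deligne extension is due to
\cite{CMZ}. Our local computation is a variant of the one in
\cite[Section~6]{CMZ}, written with the log periods of Benirschke~\cite{Ben}.
The product structure of the boundary strata is also from \cite{Ben}, and the
degree count in Section~\ref{sec:eval} follows \cite{CMZ,CMS}. Computing Chern
characters from filtrations along divisors is familiar from parabolic bundles,
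see e.g.\ \cite{IS}. For wonderful compactifications of hyperplane arrangements,
a product formula of the same shape, with the divisors sorted by the rank of
the flat, is in \cite[Appendix~III]{BEST}, see also \cite[Section~3]{Che}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toroidal embeddings and Deligne extensions}\label{sec:back}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects the standard tools. Let $Y^\circ\subset Y$ be a toroidal
embedding, where $Y$ is a proper normal Deligne--Mumford stack of
dimension~$m$. By GAGA we may construct sheaves on~$Y$ in analytic orbifold
charts. Such a chart is the product of a polydisc and the germ of a toric
variety. Let $y_1,\dots,y_r$ be a basis of the characters of the torus. Then
$\Omega^1_Y(\log\partial Y)$ is free on the $dy_j/y_j$ and the differentials of
the polydisc coordinates. The logarithmic Gauss--Bonnet formula reads
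\begin{equation}\label{eq:GB}
\chi(Y^\circ)\;=\;(-1)^m\int_Y c_m(\Omega^1_Y(\log\partial Y))\,.
\end{equation}
For smooth~$Y$ see e.g.\ \cite[Section~2]{CMZ}. A toroidal resolution
\cite{KKMS} changes neither side.

We call a class in $\CH^*(Y)$ \emph{homologically trivial} if its pullback to
every smooth projective variety vanishes in rational cohomology. Vanishing
and homological triviality can both be tested on a single smooth projective
variety~$Y'$ with a generically finite surjection to~$Y$. Passing to~$Y'$ shows
that pushforward along a Cartier divisor $\fraki\colon D\to Y$ preserves
homological triviality. If $\cF'\subset\cF$ are vector bundles with
$\cF/\cF'=\fraki_*\cW$ for a vector bundle~$\cW$ on~$D$, then Riemann--Roch
on~$Y'$ \cite[Chapter~18]{Ful} gives
\begin{equation}\label{eq:RR}
\ch(\cF)-\ch(\cF')\;=\;\fraki_*\Bigl(\ch(\cW)\,\frac{1-e^{-D}}{D}\Bigr)\,.
\end{equation}

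Let $\bW$ be a local system on~$Y^\circ$ with unipotent local monodromy. In a
chart let $M_j$ be the logarithm of the monodromy along the loop dual to~$y_j$.
The \emph{Deligne extension}~$\cW$ is the vector bundle on~$Y$ with local frame
\begin{equation}\label{eq:frame}
\wh w\;=\;\exp\Bigl(-\sum_j\frac{\log y_j}{2\pi\sqrt{-1}}\,M_j\Bigr)\,w\,,
\end{equation}
where $w$ runs through a multivalued flat basis. The construction is exact, and
it commutes with tensor operations and with pullback along maps that send
interior to interior.

\begin{lemma}\label{le:flat}
Suppose that $\bW$ is a quotient of the local system $H_1(X\setminus P,Z;\bC)$
of a family of smooth pointed curves over~$Y^\circ$, not necessarily connected.
Then $\ch_a(\cW)$ is homologically trivial for all $a\ge1$. It vanishes in
$\CH^a(Y)$ if $a=1$ or if the quotient is defined over~$\bQ$.
\end{lemma}

\begin{proof}
After a pullback we may assume that $Y$ is smooth and projective with simple
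normal crossing boundary, and that the marked points and the components of~$X$
are labeled. A bundle with a logarithmic connection with nilpotent residues has
trivial Chern classes in cohomology \cite[Appendix~B]{EV86}. This is the first
claim.

The weight filtration of $H_1(X\setminus P,Z)$ has $H_1(X)$ and two constant
local systems as graded pieces. By exactness we may thus assume that $\bW$ is
a quotient of~$H_1(X)$. By \cite[4.2.6 and 4.2.8]{Del}, the local system
$H_1(X)$ is semisimple, the determinants of its complex summands have finite
monodromy, and its isotypic components over~$\bQ$ are sub-variations of Hodge
structure. Hence a power of $\det\cW$ is trivial, which settles $a=1$. In the
rational case we may take $\bW$ irreducible over~$\bQ$. A direct sum of copies
of~$\bW$ then underlies a polarized variation of Hodge structure of weight one.
The Deligne extension of such a variation has its Chern character in~$\CH^0$ by
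\cite[Theorem~1.1]{EV02}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periods at the boundary of linear submanifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is the local normal form~\eqref{eq:normalform} of the
cotangent bundle. We compute on the unprojectivized spaces $\LMS$ and
$\Omega\oH$, the complements of the zero section in~$\cO(-1)$.

\subsection{Multi-scale differentials: local coordinates}

Let $p\in\LMS$ be a point with $L$ levels below zero, horizontal edges being
allowed. Write $\eta_i$ for the differential on level~$-i$, and $\ell_i$ for
the least common multiple of the~$\kappa_e$ over the edges crossing the $i$-th
level passage. Points of order zero count as zeros. By the construction in
\cite{BCGGM} (see also \cite[Section~2]{Ben}), there is a smooth orbifold
chart~$U$ at~$p$, with a family of stable curves and a differential~$\omega$,
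that has the following properties.
\begin{itemize}
\item[(M1)] The chart has coordinates $t_1,\dots,t_L$, one coordinate~$q_e$ for
each horizontal edge, and further coordinates~$x_j$. The boundary is
$\{\prod t_i\prod q_e=0\}$, and the stratum of~$p$ is
$S=\{t_i=q_e=0\text{ for all }i,e\}$. The node~$e$ has the equation $uv=s_e$.
Here $s_e=q_e$ if $e$ is horizontal, and otherwise
$s_e=\prod t_i^{\ell_i/\kappa_e}$, the product over the passages crossed by~$e$.
\item[(M2)] Put $\tau_i=t_1^{\ell_1}\cdots t_i^{\ell_i}$ and $\tau_0=1$. Away
from the marked poles and the levels above~$-i$, the form $\omega/\tau_i$ is a
holomorphic section of the relative dualizing sheaf. Over~$S$ it equals~$\eta_i$
on level~$-i$ and vanishes on the lower levels.
\item[(M3)] Each $\eta_i$ has a non-zero relative period. The periods
of~$\eta_0$, together with the ratios of the periods of~$\eta_i$ for each
$i\ge1$, contain a system of coordinates on~$S$.
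\end{itemize}

\subsection{Local equations of the closure}

We use one result on linear submanifolds, namely \cite[Theorem~1.6 and
Equations~(4.2)--(4.4)]{BDG}. It says that, after changing the
coordinates~$x_j$ and multiplying the~$q_e$ by units, a given local branch of
the closure is an irreducible component of the zero locus of some of the~$x_j$
and of binomials in the~$q_e$. Normalizing, we obtain charts of $\Omega\oH$ of
the form
\begin{equation}\label{eq:chart}
(\text{polydisc in }t_1,\dots,t_L)\times(\text{polydisc in some }x_j)
\times(\text{toric germ})\,,
\end{equation}
where the~$q_e$ are, up to constants, characters that generate the character
lattice of the last factor. A slice transverse to the $\bC^*$-action is a chart
of~$\oH$ of the same form. In particular $\oH$ and the~$D_\Gamma$ are toroidal,
and \emph{the logarithmic forms on~$U$ generate those on~$\Omega\oH$}.

\subsection{The level filtration}

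Let $P$ and $Z$ be the marked poles and zeros. The \emph{local system of
periods}~$\bV$ on~$\cH$ is the quotient of $H_1(X\setminus P,Z;\bC)$ by the
linear equations of~$\Omega\cH$. It has rank~$N$. Its local monodromy consists
of twists about disjoint curves, so it is unipotent and $\bV$ has a Deligne
extension~$\cV$.

Let $\cE$ be the vector bundle on~$\oH$ whose sections are the logarithmic
one-forms on~$\Omega\oH$ that are homogeneous of degree one. It pulls back to
the logarithmic cotangent bundle of~$\Omega\oH$. As for any $\bC^*$-bundle,
contraction with the Euler vector field gives an exact sequence
\begin{equation}\label{eq:Euler}
0\longrightarrow\Olog\longrightarrow\cE\otimes\cO(-1)\longrightarrow
\cO_{\oH}\longrightarrow0\,.
\end{equation}
Periods are coordinates on~$\Omega\cH$. Hence the $\cO$-linear map sending a
flat section~$\gamma$ to $d\int_\gamma\omega$ is an isomorphism
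$\cV|_\cH\cong\cE|_\cH$. We use it to regard both $\cV$ and~$\cE$ as extensions
of the same bundle on~$\cH$.

Fix a point of $\Omega\oH$ over~$p$. On a nearby smooth curve, let $\Sigma_i$
be the subsurface that degenerates to the levels $-i,\dots,-L$. Let
$\bV_i\subset\bV$ be spanned by the relative cycles contained in~$\Sigma_i$. The
local monodromy preserves these subsurfaces. We thus obtain, near our point,
local systems $\bV=\bV_0\supset\dots\supset\bV_{L+1}=0$ and subbundles
$\cV_i\subset\cV$. Put $k_i=N-\rk\bV_i$.

\begin{prop}\label{prop:generate}
Near the given point, $\cE=\sum_{i=0}^L\tau_i^{-1}\cV_i$.
\end{prop}

\begin{prop}\label{prop:dim}
We have $0=k_0<k_1<\dots<k_{L+1}=N$, and the divisor $\{t_i=0\}$ has
$N^\top=k_i$. If there are no horizontal edges, the stratum
$\{t_1=\dots=t_L=0\}$ of~$\oH$ is, in the periods of the~$\eta_i$, an open
subset of a product of projective linear spaces of dimensions $k_{i+1}-k_i-1$,
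where $i=0,\dots,L$.
\end{prop}

Both proofs rest on two observations. The first is topological. Every
irreducible component of the curve at~$p$ carries a marked zero or the upper end
of a vertical node. Otherwise its $n_v$ special points would all be poles, and
$2g_v-2\le-n_v$ would contradict stability. So from any component one reaches a
marked zero by descending through vertical nodes. Prolonging paths in this way
shows:
\begin{itemize}
\item[(a)] Every relative cycle for~$\eta_i$ is the level~$-i$ part of a cycle
in~$\Sigma_i$ that passes through no horizontal node.
\item[(b)] For every horizontal node on level~$-i$, some cycle in~$\Sigma_i$
passes once through this node and through no other horizontal node.
\end{itemize}

The second is the expansion of periods. Fix~$i$ and a cycle~$\gamma$
in~$\Sigma_i$. Near a node~$e$ with both ends on levels $\le-i$, property~(M2)
allows us to write
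\[
\omega/\tau_i\;=\;r_e\,\frac{du}{u}+f(u)\,du+g(v)\,dv\,,
\]
where $r_e$, $f$ and $g$ are holomorphic and depend holomorphically on the point
of~$U$. If $e$ is horizontal on level~$-i$, then $r_e(p)\neq0$. In all other
cases one branch lies below level~$-i$, so $r_e$ vanishes on~$S$. The integral
across the neck from $u=\varepsilon$ to $v=\varepsilon$ is
\[
r_e\log(s_e/\varepsilon^2)+\int_\varepsilon^{s_e/\varepsilon}f(u)\,du
+\int_{s_e/\varepsilon}^{\varepsilon}g(v)\,dv\,,
\]
and the parts of~$\gamma$ outside the necks contribute holomorphic functions.
If $\gamma$ crosses the neck~$e$ algebraically $n_e$ times, we get
\begin{equation}\label{eq:period}
\tau_i^{-1}\int_\gamma\omega\;=\;\psi_\gamma+\sum_e n_er_e\log s_e
\end{equation}
with $\psi_\gamma$ holomorphic on~$U$. If $\gamma$ passes through no horizontal
node, the same expressions show that $\psi_\gamma|_S$ is the period of~$\eta_i$
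over the level~$-i$ part of~$\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:generate}]
We first work on~$U$. The vanishing cycle~$\lambda_e$ has period
$2\pi\sqrt{-1}\,\tau_ir_e$. By the Picard--Lefschetz formula, the
section~\eqref{eq:frame} attached to a cycle~$\gamma$ in~$\Sigma_i$ is
$\wh\gamma=\gamma-\sum_e n_e\frac{\log s_e}{2\pi\sqrt{-1}}\lambda_e$.
By~\eqref{eq:period}, the one-form corresponding to $\tau_i^{-1}\wh\gamma$ is
\[
\theta_\gamma\;=\;d\psi_\gamma+\psi_\gamma\frac{d\tau_i}{\tau_i}
+\sum_e n_er_e\frac{ds_e}{s_e}\,,
\]
which is logarithmic. We claim that these forms, for all $i$ and~$\gamma$, span
the fiber of $\Omega^1_U(\log)$ at~$p$. In this fiber the differential of a
holomorphic function is a combination of the~$dx_j$ that depends only on the
restriction of the function to~$S$.

For the cycles in~(a), the last sum in~$\theta_\gamma$ vanishes at~$p$. For
$i=0$ we thus obtain the~$d\psi_\gamma$. For $i\ge1$ choose such a
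cycle~$\gamma_i$ with $\psi_{\gamma_i}(p)\ne0$. Then at~$p$
\[
\theta_\gamma-(\psi_\gamma/\psi_{\gamma_i})\,\theta_{\gamma_i}
\;=\;\psi_{\gamma_i}\,d(\psi_\gamma/\psi_{\gamma_i})\,.
\]
By~(M3) the span contains all~$dx_j$. The forms $\theta_{\gamma_i}$ now give
all $d\tau_i/\tau_i$, hence all $dt_i/t_i$. Finally the cycles in~(b) give all
$dq_e/q_e$, because $r_e(p)\ne0$. This proves the claim.

By Nakayama's lemma the~$\theta_\gamma$ generate $\Omega^1_U(\log)$ near~$p$, so
their pullbacks generate the logarithmic forms on~$\Omega\oH$. The pullback
of~$\theta_\gamma$ is $\tau_i^{-1}$ times the image of~$\wh\gamma$ in~$\cV$, and
for fixed~$i$ these images generate~$\cV_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Moving the point in the toric factor of~\eqref{eq:chart} removes the horizontal
nodes and does not change the~$\bV_i$. So assume that there are none. The locus
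$D=\{t_1=\dots=t_L=0\}$ in $\Omega\oH$ is then smooth of dimension $N-L$.
Approach a point of~$D$ inside~\eqref{eq:chart} along
$t_1=\dots=t_L\searrow0$. All the terms $r_e\log s_e$ in~\eqref{eq:period} tend
to zero, so
\[
\psi_\gamma|_D\;=\;\lim\ \tau_i^{-1}\int_\gamma\omega
\]
for every cycle~$\gamma$ in~$\Sigma_i$. The right hand side depends only on the
class of~$\gamma$ in $\bV_i/\bV_{i+1}$. By~(a), the periods of~$\eta_i$ therefore
span a space of functions on~$D$ of some dimension $m_i\le k_{i+1}-k_i$.
By~(M3) we have $m_i\ge1$ and
\[
N-L\;=\;\dim D\;\le\;m_0+\sum_{i=1}^L(m_i-1)\;\le\;N-L\,.
\]
Hence $m_i=k_{i+1}-k_i$ for all~$i$, and the period map from~$D$ to
$\bC^{m_0}\times\prod_{i\ge1}\bP^{m_i-1}$ is a local isomorphism. Applied to a
nearby point where only~$t_i$ vanishes, this shows that the top level of
$\{t_i=0\}$ has dimension~$k_i$.
\end{proof}

\subsection{Intersections of boundary divisors}

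Since the~$k_i$ are distinct, the local divisors $\{t_i=0\}$ belong to
distinct~$\Delta_k$. Consequently the components of each~$\Delta_k$ are pairwise
disjoint Cartier divisors, and locally
\begin{equation}\label{eq:Alocal}
A_j\;=\;\operatorname{div}(\tau_i)\qquad\text{for }k_i\le j<k_{i+1}\,.
\end{equation}
Choose a flat basis $v_0,\dots,v_d$ such that
$\bV_i=\langle v_{k_i},\dots,v_d\rangle$ for all~$i$. As $\tau_i$
divides~$\tau_{i+1}$, Proposition~\ref{prop:generate} becomes the local normal
form
\begin{equation}\label{eq:normalform}
\cV\;=\;\bigoplus_{j=0}^d\cO\cdot\wh v_j\ \subset\
\cE\;=\;\bigoplus_{j=0}^d\cO(A_j)\cdot\wh v_j\,.
\end{equation}

The \emph{type} of $\Gamma\in\LG_L^+(\cH)$ is the set
$I=\{k_1<\dots<k_L\}\subset\{1,\dots,d\}$, where
$k_i=N^\top_{\delta_i(\Gamma)}$. We always put $k_0=0$ and $k_{L+1}=N$, so that
$N_\Gamma^\top=k_1$. By~\eqref{eq:chart}, the supports of the~$\Delta_k$ with
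$k\in I$ meet transversally in the disjoint union of the~$D_\Gamma$ of type~$I$.
Therefore
\begin{equation}\label{eq:intersect}
\prod_{k\in I}\Delta_k\;=\sum_{\Gamma\text{ of type }I}\ell_\Gamma[D_\Gamma]
\qquad\text{and}\qquad
\fraki_\Gamma^*\Delta_{k_i}\;=\;\ell_{\delta_i(\Gamma)}\,c_1(\cN_{\Gamma,i})\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chern classes via elementary modifications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now pass from~$\cV$ to~$\cE$ one divisor at a time. Let
$\Gamma\in\LG_1^+(\cH)$ and $k=N_\Gamma^\top$. In a chart where
$D_\Gamma=\{t_i=0\}$, restrict $\cV_i=\langle\wh v_k,\dots,\wh v_d\rangle$
to~$D_\Gamma$. These restrictions agree over~$D_\Gamma^\circ$, so they glue to a
subbundle $\cV_\Gamma^\bot\subset\cV|_{D_\Gamma}$ of rank $N-k$.

The loop around $t_i=0$ acts by twists about the boundary curves of~$\Sigma_i$,
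hence trivially on~$\bV_i$. Thus $\bV_i$ extends across~$D_\Gamma^\circ$, where
it is a quotient of the relative homology of the lower level, and its
frame~\eqref{eq:frame} does not involve~$t_i$. This means that
$\cV_\Gamma^\bot$ is the Deligne extension to~$D_\Gamma$ of the local system of
periods of the lower level. In particular Lemma~\ref{le:flat} applies to it. The
instances of~(V) that we need are
\begin{equation}\label{eq:V}
\ch(\cV)=N\qquad\text{and}\qquad\ch(\cV_\Gamma^\bot)=N-N_\Gamma^\top\,.
\end{equation}

\begin{prop}\label{prop:exact}
For every linear submanifold, the following holds in $\CH^*(\oH)$:
\[
\ch(\cE)\;=\;\ch(\cV)+\sum_{k=1}^d e^{A_{k-1}}
\sum_{\substack{\Gamma\in\LG_1^+(\cH)\\ N_\Gamma^\top=k}}
\fraki_{\Gamma*}\Bigl(\ch(\cV_\Gamma^\bot)\,
\frac{e^{\ell_\Gamma D_\Gamma}-1}{D_\Gamma}\Bigr)\,.
\]
Moreover $\ch(\Olog)+1=e^\xi\ch(\cE)$.
\end{prop}

\begin{proof}
The last claim follows from~\eqref{eq:Euler}. For an effective boundary
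divisor~$A$ put $\cE_A=\cE\cap\cV(A)$. By~\eqref{eq:normalform} we have
$\cE_0=\cV$ and $\cE_{A_d}=\cE$, and for $A_{k-1}\le A\le A_k$ we have locally
\[
\cE_A\;=\;\bigoplus_{j<k}\cO(A_j)\cdot\wh v_j\ \oplus\
\bigoplus_{j\ge k}\cO(A)\cdot\wh v_j\,.
\]
Increase $A$ from $0$ to~$A_d$ by adding one prime divisor at a time, first
exhausting~$\Delta_1$, then~$\Delta_2$, and so on. Consider a step from~$A$ to
$A+D_\Gamma$ with $N_\Gamma^\top=k$. The quotient $\cE_{A+D_\Gamma}/\cE_A$ is a
subsheaf of $\cV(A+D_\Gamma)|_{D_\Gamma}$, and by the local description it
equals $\cV_\Gamma^\bot(A+D_\Gamma)$. By~\eqref{eq:RR} this step increases the
Chern character by
\[
\fraki_{\Gamma*}\Bigl(\ch(\cV_\Gamma^\bot)\,e^{A}\,
\frac{e^{D_\Gamma}-1}{D_\Gamma}\Bigr)\,.
\]
The other components of~$\Delta_k$ do not meet~$D_\Gamma$, so here we may
replace~$A$ by $A_{k-1}+mD_\Gamma$, where $m$ counts the earlier steps
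along~$D_\Gamma$. Summing over $m=0,\dots,\ell_\Gamma-1$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c1} and Theorem~\ref{thm:ch}]
Theorem~\ref{thm:c1} is the degree one part of Proposition~\ref{prop:exact},
since $c_1(\cV)=0$ in $\CH^1(\oH)$ by Lemma~\ref{le:flat}.

By the same lemma, \eqref{eq:V} always holds modulo homological equivalence. It
holds in the Chow ring if~$\cH$, and hence each~$\bV_i$, is defined over~$\bQ$.
We insert it into Proposition~\ref{prop:exact}. Since the components
of~$\Delta_k$ are disjoint, the inner sum becomes $(N-k)(e^{\Delta_k}-1)$, and
\[
\ch(\cE)\;=\;N+\sum_{k=1}^d(N-k)\bigl(e^{A_k}-e^{A_{k-1}}\bigr)
\;=\;\sum_{j=0}^de^{A_j}\,.
\]
This is the first equality of Theorem~\ref{thm:ch}. For the second we expand
$e^{A_j}=\prod_{k\le j}\bigl(1+(e^{\Delta_k}-1)\bigr)$ and obtain, with
$\max\emptyset=0$,
\[
\sum_{j=0}^de^{A_j}\;=\sum_{I\subset\{1,\dots,d\}}(N-\max I)\,
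\prod_{k\in I}\Delta_k\cdot\frac{e^{\Delta_k}-1}{\Delta_k}\,.
\]
The series $(e^x-1)/x$ is the inverse Todd class of a line bundle with first
Chern class~$-x$. So~\eqref{eq:intersect} turns the summand for~$I$ into the sum
of the claimed terms over all~$\Gamma$ of type~$I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Euler characteristic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $z_j=\xi+A_j$ for the Chern roots. In this section we show that they
restrict to the tautological classes of the levels, and then expand the top
Chern class.

\subsection{Evaluation on boundary strata}\label{sec:eval}

We start with the precise meaning of the symbols in Theorem~\ref{thm:chi}. Let
$\Gamma\in\LG_L^+(\cH)$ have type $\{k_1<\dots<k_L\}$, and label the vertices
and edges of its underlying graph. Let $\cP$ be the space of twisted
differentials $(\eta_0,\dots,\eta_L)$ on this labeled graph together with a
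prong-matching. An element $(t_0,\dots,t_L)$ of $T=(\bC^*)^{L+1}$ acts on~$\cP$,
multiplying $\eta_i$ by $t_0\tau_i$ and rotating the prong-matchings. By
construction of the boundary (\cite{BCGGM}, see also \cite[Section~4.2]{CMZ}),
$[\cP/T]$ is the $\Aut(\Gamma)$-torsor of labelings over the corresponding open
boundary stratum of $\bP\LMS$.

Pull this torsor back to~$D_\Gamma^\circ$ and choose a connected component.
Project it to the projectivized generalized stratum at level~$-i$, and let
$\cH_\Gamma^{[-i]}$ be the normalized closure of the image in the multi-scale
compactification. By Proposition~\ref{prop:dim} this is a compactified linear
submanifold of dimension
\[
d_\Gamma^{[-i]}\;=\;k_{i+1}-k_i-1\,,
\]
and the component is dominant and generically finite over
$\prod_i\cH_\Gamma^{[-i]}$. Let $\wt D$ be the union of all components that give
the same level submanifolds. Its stabilizer in $\Aut(\Gamma)$ is
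$\Aut_\cH(\Gamma)$. Let $\cP_\cH\to\wt D$ be the $T$-torsor induced by~$\cP$. The
number $K_\Gamma^\cH$ is the degree of
$\cP_\cH\to\prod_i\Omega\cH_\Gamma^{[-i]}$. It counts the prong-matchings that
complete a general tuple of level differentials to a point of~$D_\Gamma$, once
for each branch of the closure through that point which belongs to~$D_\Gamma$.
(Using a single component in place of~$\wt D$ would divide $K_\Gamma^\cH$ and
$|\Aut_\cH(\Gamma)|$ by the same number.)

\begin{lemma}\label{le:eval}
We have $z_{k_i}^a\cdot[D_\Gamma]=0$ for $a>d_\Gamma^{[-i]}$, and
\[
\ell_\Gamma\int_{D_\Gamma}\prod_{i=0}^Lz_{k_i}^{d_\Gamma^{[-i]}}
\;=\;\frac{K_\Gamma^\cH}{|\Aut_\cH(\Gamma)|}\,
\prod_{i=0}^L\int_{\cH_\Gamma^{[-i]}}\xi^{d_\Gamma^{[-i]}}\,.
\]
\end{lemma}

\begin{proof}
The map $\wt D\to D_\Gamma^\circ$ has degree $|\Aut_\cH(\Gamma)|$. The torus~$T$
acts on $\prod_i\Omega\cH_\Gamma^{[-i]}$ through an isogeny of
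degree~$\ell_\Gamma$ onto the torus that scales the levels independently. Hence
$\wt D=[\cP_\cH/T]\to\prod_i\cH_\Gamma^{[-i]}$ has degree
$K_\Gamma^\cH/\ell_\Gamma$. Choose a smooth projective~$Y'$ with a dominant,
generically finite rational map of constant degree to~$\wt D$, such that the
induced maps to~$D_\Gamma$ and to the $\cH_\Gamma^{[-i]}$ are morphisms. By the
projection formula, both claims follow once we know that $z_{k_i}$ and the
class~$\xi$ of~$\cH_\Gamma^{[-i]}$ have the same pullback to~$Y'$.

Over~$Y'$, consider the family of subcurves~$X_i$ given by level~$-i$
of~$\Gamma$, and its Hodge bundle twisted by the prescribed poles. The
tautological bundle of~$\cH_\Gamma^{[-i]}$ is by definition a line subbundle of
this bundle. On the other hand, $\cO(-1)\otimes\cO(A_{k_i})$ is locally generated
by $\omega/\tau$, where $\tau$ is an equation of~$A_{k_i}$. At any point
of~$D_\Gamma$, however degenerate, \eqref{eq:Alocal} shows that $\tau$ is the
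scale of the highest level that occurs in~$X_i$. By~(M2), the restriction of
$\omega/\tau$ to~$X_i$ is thus a nowhere vanishing section of the twisted Hodge
bundle. The two line subbundles are generically both spanned by~$\eta_i$, so
they coincide.
\end{proof}

\subsection{The top Chern class}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
We work modulo homological equivalence, which does not affect degrees. By
Theorem~\ref{thm:ch}, the top Chern class of $\Olog$ is
\[
c_d\;=\;\sum_{j=0}^d z_0\cdots z_{j-1}\,z_{j+1}\cdots z_d\,.
\]
In this proof put $\Delta_0=1$. For $0\le a<b\le d$, the product
$\Delta_a\Delta_b$ is by~\eqref{eq:intersect} a combination of strata with
$k_i=a$ and $k_{i+1}=b$ for some~$i$. Their level~$-i$ has dimension $b-a-1$, so
Lemma~\ref{le:eval} gives the relation
\begin{equation}\label{eq:rel}
\Delta_a\,z_a^{b-a}\,\Delta_b\;=\;0\,.
\end{equation}
For $a=0$ it implies $\xi^mz_m=\xi^{m+1}$, and so $z_0\cdots z_{j-1}=\xi^j$.
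Since $z_m=z_a+\Delta_{a+1}+\dots+\Delta_m$ for $m>a$, it also implies
\[
\Delta_a\,z_a^{m-a-1}z_m\;=\;\Delta_a\,z_a^{m-a-1}(z_a+\Delta_m)\,.
\]
Put $S_b=\Delta_b\,z_{b+1}\cdots z_d$. For $a\le j\le d$, we apply the last
identity with $m=j+1,\dots,d$ in turn and find
\begin{equation}\label{eq:step}
\Delta_a\,z_a^{j-a}\,z_{j+1}\cdots z_d\;=\;\Delta_a\,z_a^{d-a}
+\sum_{b=j+1}^d\Delta_a\,z_a^{b-a-1}S_b\,.
\end{equation}
Taking $a=0$ and summing over~$j$, respectively taking $j=a$, we get
\[
c_d\;=\;N\xi^d+\sum_{b=1}^d b\,\xi^{b-1}S_b\,,\qquad
S_a\;=\;\Delta_a\,z_a^{d-a}+\sum_{b=a+1}^d\Delta_a\,z_a^{b-a-1}S_b\,.
\]
Substituting the second formula repeatedly into the first yields
\begin{equation}\label{eq:cd}
c_d\;=\;\sum_{L=0}^d\ \sum_{0=k_0<k_1<\dots<k_{L+1}=N}k_1\,
\prod_{i=1}^L\Delta_{k_i}\,\prod_{i=0}^Lz_{k_i}^{k_{i+1}-k_i-1}\,.
\end{equation}
By~\eqref{eq:intersect}, this is the sum of
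$N_\Gamma^\top\ell_\Gamma[D_\Gamma]\prod_iz_{k_i}^{d_\Gamma^{[-i]}}$ over all $L$
and all $\Gamma\in\LG_L^+(\cH)$. The theorem now follows from~\eqref{eq:GB} and
Lemma~\ref{le:eval}.
\end{proof}

\subsection{A cross-check}

Let $\cH$ be the stratum with $g=0$ and $\mu=(0^4,-2)$. Then
$\cH\cong\cM_{0,5}$ is the complement of six lines in~$\bP^2$, and $\oH$ is the
blowup of their four triple points and three double points. Let $h$ be the class
of a line, and let $E$ and~$E'$ be the sums of the exceptional curves of the two
kinds. Then $\xi=-h$, $\Delta_1=E+E'$ and $\Delta_2=6h-3E-2E'$. The Chern roots
are $-h$, $-h+E+E'$ and $5h-2E-E'$, which gives $c_2=1-5+6=2$. The four terms
of~\eqref{eq:cd} give $3-7-12+18=2$. Both agree with $\chi(\cM_{0,5})=2$.

\end{document}
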